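\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\D}{\Delta}
\newcommand{\NR}{N_{\bR}}
\newcommand{\MR}{M_{\bR}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title[Toric divisors without flips]{The minimal model theorem for toric divisors, without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii proved the minimal model conjecture, with abundance and in every characteristic, for a $\D$-regular divisor $X$ on a proper toric variety. We give a short proof which uses no Mori theory. Add to the adjoint divisor a multiple of an ample divisor, just large enough for its polytope to have interior points. One inequality shows that the closure of $X$ in the toric variety of this polytope has terminal singularities. If $\kappa(X)\geq 0$, this closure is a projective minimal model with abundance. If $\kappa(X)=-\infty$, it has a fibration with relatively ample anticanonical divisor, or else $X$ is rational.
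\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

We work over an algebraically closed field $k$, with no condition on the characteristic. A minimal model of a proper variety $X$ is a proper variety $Y$, birational to $X$, with terminal singularities and nef canonical divisor. It has abundance if $|rK_Y|$ is free from basepoints for all sufficiently divisible $r$. According to the minimal model conjecture, such a model exists when $\kappa(X)\geq 0$. When $\kappa(X)=-\infty$, the conjecture asks for a terminal model $Y$ and a fibration $Y\to Z$ such that $\dim Z<\dim Y$ and $-K_Y$ is relatively ample.

For complex threefolds the conjecture was settled by work of Mori, Miyaoka, Kawamata and others. In characteristic zero, minimal models of varieties of general type were obtained in \cite{BCHM}, and a general existence theorem has been announced in \cite{OAI}. For a $\D$-regular divisor on a proper toric variety, Ishii \cite[Corollary 1.13]{Ishii} proved the whole conjecture in every dimension and characteristic, extending Batyrev's construction of Calabi--Yau hypersurfaces \cite{Bat94}. Her proof runs Reid's toric Mori theory \cite{Reid} on the ambient variety, shows that the flips terminate, and quotes a separate normality criterion. For $\kappa\geq 0$ she also constructed a projective minimal model explicitly, by ``puffing up'' the polytope of the adjoint divisor \cite[\S 3]{Ishii}. That construction starts from a corollary of the proof by flips.

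Later Batyrev \cite{Bat23} gave another construction over $\bC$, from the Fine interiors of dilates of the Newton polytope. It first produces a model with canonical singularities and then a crepant terminal model. For $\kappa=-\infty$ he obtained $\bQ$-Fano fibrations with canonical singularities \cite{Bat24}.

In this paper we prove Ishii's theorem, together with her explicit form of the minimal model, by one construction which does not depend on $\kappa$ (Theorem \ref{main}). We puff up the adjoint polytope in the direction of an \emph{ample} divisor. Strict convexity then makes all discrepancies positive at once (Claim \ref{key}), whether or not the adjoint polytope is empty. The same inequality, applied to the sum of two adjacent rays, gives normality and adjunction. Thus no extremal contraction, flip, termination argument, crepant extraction or vanishing theorem occurs. In particular, the sequence of flips of \cite[Theorem 1.11]{Ishii} is bypassed rather than reconstructed. From toric geometry we use only the textbook facts listed in \ref{facts}.

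Several ideas are borrowed. Taking the dual fan of a puffed-up polytope is due to Ishii, as is the final division into subcases. Our polytopes are those of the minimal model program with scaling \cite{BCHM}, which was described through polytopes by Nobili \cite{Nob} and Pasquier \cite{Pas}; see also \cite[Appendix]{CG}. Claim \ref{key} is a toric form of the fact that discrepancies increase in that program. Obtaining normality by avoiding the orbits of codimension two comes from \cite{Bat23}, and a threshold like our $t_0$ is used in \cite{Bat24}. Our contribution is the direct argument that these ideas allow when combined.

\section{\bf Regular divisors and support functions}

\begin{say}
Let $M=\bZ^n$, let $N$ be its dual, and write $(q,m)$ for the pairing of $\NR$ with $\MR$. We assume $n\geq 2$, since for $n=1$ a prime divisor is a point. The monomial on $T=\Spec k[M]$ with exponent $m$ is written $x^m$. All fans have support $\NR$. A fan $\D$ defines a proper toric variety $T_N(\D)$, with affine charts $U_\sigma$ and orbits $\orb(\sigma)$. The set of primitive generators of its rays is $\D[1]$, and $D_p$ is the invariant prime divisor of $p\in\D[1]$.

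A \emph{$\D$-support function} is a function $h:\NR\to\bR$ which agrees on each maximal cone $\sigma$ with a rational linear function $h_\sigma$. It is \emph{upper convex} if $h\leq h_\sigma$ for all $\sigma$, and \emph{strictly upper convex} if moreover $h<h_\sigma$ outside $\sigma$. Put
$$D_h=-\sum_{p\in\D[1]}h(p)D_p,\qquad
\Box_h=\{m\in\MR\mid (p,m)\geq h(p)\ \text{for all}\ p\in\D[1]\}.$$
\end{say}

\begin{say}\label{facts}
The following facts hold in every characteristic. See \cite[Chapters 2--4]{Ful}, and for (a) also \cite[6.1.18, 11.1.9]{CLS}.

(a) Every fan has a non-singular subdivision which admits a strictly upper convex support function.

(b) The divisor $-\sum D_p$ is canonical. An invariant Cartier divisor on $U_\sigma$ is the divisor of a monomial. The divisor $D_h$ is $\bQ$-Cartier, and its pull-back under a subdivision is given by the same function $h$.

(c) If $h$ is upper convex and $r$ is sufficiently divisible, then $|rD_h|$ has no basepoint, and its sections are spanned by the $x^m$ with $m\in r\Box_h\cap M$. If $h$ is strictly upper convex, then $D_h$ is ample and $\dim\Box_h=n$.

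(d) Let $\Box\subset\MR$ be an $n$-dimensional rational polytope given by inequalities $(p,m)\geq a_p$. Its \emph{dual fan} has one maximal cone for each vertex, spanned by those $p$ for which equality holds at the vertex. The function $q\mapsto\min_{m\in\Box}(q,m)$ is strictly upper convex for this fan.
\end{say}

\begin{defn}[\cite{Bat94}]
An effective divisor $X$ on $T_N(\D)$ is \emph{$\D$-regular} if its scheme-theoretic intersection with each orbit is empty or is smooth of codimension one in that orbit.
\end{defn}

\begin{defn}
A normal variety $Y$ has \emph{terminal singularities} if $K_Y$ is $\bQ$-Cartier and there is a resolution $\varphi:\tilde Y\to Y$ such that every exceptional prime divisor has positive coefficient in $K_{\tilde Y}-\varphi^*K_Y$. Every exceptional divisor over $Y$ then has positive discrepancy, since this is true over the non-singular variety $\tilde Y$. A \emph{fibration} is a surjective projective morphism with connected fibers between normal varieties.
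\end{defn}

\begin{say}
Let $X\neq 0$ be $\D$-regular. It contains no orbit, so it is the closure of $X\cap T$. Write the equation of $X\cap T$ as $f=\sum_{m\in A}c_mx^m$, with all $c_m\neq 0$, and put
$$v(q)=\min_{m\in A}(q,m).$$
For any fan $\Gamma$, let $X(\Gamma)$ be the closure of $X\cap T$ in $T_N(\Gamma)$. The order of $f$ along $D_p$ is $v(p)$. Hence
\begin{equation}\label{adjoint}
K_{T_N(\Gamma)}+X(\Gamma)=\dv(f)-\sum_{p\in\Gamma[1]}(v(p)+1)D_p .
\end{equation}
\end{say}

The next lemma is well known (cf. \cite{Bat94}). We prove it to show that the characteristic plays no part.

\begin{lem}\label{regular}
The function $v$ is a $\D$-support function. If $\Gamma$ is a non-singular subdivision of $\D$, then $X(\Gamma)$ is $\Gamma$-regular and non-singular.
\end{lem}

\begin{proof}
Let $\sigma\in\D$ be maximal. Since $X$ misses the fixed point of $U_\sigma$, the invariant divisor $\dv(f)-X$ is Cartier at that point. By invariance it is Cartier on all of $U_\sigma$, so it equals some $\dv(x^m)$ there. Thus $x^{-m}f$ is an equation of $X$ on $U_\sigma$. It is regular and does not vanish at the fixed point, which means that $m\in A$ and $v=(\,\cdot\,,m)$ on $\sigma$.

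Consequently $x^{-m}f$ has order $0$ along every invariant divisor of $T_N(\Gamma)$ over $U_\sigma$, and $X(\Gamma)$ is the pull-back of $X$. Each orbit of $T_N(\Gamma)$ maps onto an orbit of $T_N(\D)$ by a homomorphism whose kernel is a torus, hence smoothly. So $X(\Gamma)$ is $\Gamma$-regular. At any of its points a local equation has non-zero differential along the orbit, so $X(\Gamma)$ is non-singular.
\end{proof}

The components of $X(\Gamma)$ are therefore disjoint, and each is $\Gamma$-regular. From now on $X$ is irreducible. Its Kodaira dimension $\kappa(X)$ is that of any non-singular proper model, such as $X(\Gamma)$.

\section{\bf The construction of a terminal model}

\begin{say}\label{setup}
By \ref{facts}(a) and Lemma \ref{regular}, we may assume that $\D$ is non-singular and has a strictly upper convex support function $g$. Subtracting an interior rational point of $\Box_g$, we make $g$ negative on $\D[1]$. As $\D$ is simplicial, the values of $g$ on $\D[1]$ can be perturbed freely without losing these properties. By avoiding finitely many hyperplanes, we arrange that
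\begin{equation}\label{general}
\text{no linear function agrees with $g$ at $n+1$ points of $\D[1]$.}
\end{equation}
Let $e$ be the $\D$-support function with value $1$ on $\D[1]$, and put $h=v+e$. By \eqref{adjoint}, $D_h$ is linearly equivalent to the adjoint divisor $K_{T_N(\D)}+X$.
\end{say}

\begin{say}\label{construction}
{\bf The construction.} For $t\geq 0$ put
$$\Box(t)=\{m\in\MR\mid (p,m)\geq h(p)+tg(p)\ \text{for all}\ p\in\D[1]\}.$$
These sets are compact and increase with $t$, and they contain $0$ for large $t$. They are the horizontal slices of a rational polyhedron $C\subset\MR\times\bR_{\geq 0}$. Let $t_0\in\bQ_{\geq 0}$ be the least $t$ with $\Box(t)\neq\emptyset$. Let $t_1$ be the least height greater than $t_0$ of a vertex of $C$, or $\infty$ if there is none.

Let $t_0<t<t_1$. The polytope $\Box(t)$ contains $\Box(t_0)$ in its interior, so it has dimension $n$. Its vertices are the points at which the edges of $C$ cross height $t$, and the same edges occur for all these $t$. Write such a vertex as $a+tb$, with $a,b\in M_\bQ$ independent of $t$. If the inequality of $p$ is an equality at this vertex, it is an equality along the whole edge, so
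$$(p,a)=h(p),\qquad (p,b)=g(p).$$
By \eqref{general} there are at most $n$ such $p$. Hence the dual fan $\Sigma$ of $\Box(t)$ is independent of $t$ and simplicial, and $\Sigma[1]\subset\D[1]$. We put
$$W=T_N(\Sigma),\qquad Y=X(\Sigma).$$

Let $h'$ and $g'$ be the $\Sigma$-support functions which agree with $h$ and $g$ on $\Sigma[1]$. On the cone of the vertex $a+tb$ they are given by $a$ and $b$. Therefore
\begin{equation}\label{min}
h'(q)+tg'(q)=\min_{m\in\Box(t)}(q,m)\qquad (q\in\NR,\ t_0<t<t_1).
\end{equation}
In particular $W$ is projective. By \eqref{adjoint}, $K_W+Y=\dv(f)+D_{h'}$.
\end{say}

\begin{claim}\label{key}
For every non-zero $q\in N\setminus\Sigma[1]$, the number
$$d(q):=h'(q)-v(q)-1$$
is positive.
\end{claim}

\begin{proof}
Fix $t$ with $t_0<t<t_1$; note that $t>0$. Since $h+tg$ is linear on the cones of $\D$, every $m\in\Box(t)$ satisfies $(q,m)\geq h(q)+tg(q)$. So \eqref{min} gives $h'(q)+tg'(q)\geq h(q)+tg(q)$, that is,
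$$d(q)\ \geq\ \bigl(e(q)-1\bigr)+t\bigl(g(q)-g'(q)\bigr).$$
As $\D$ is non-singular, $e(q)\geq 1$, with equality only for $q\in\D[1]$. Next write $q=\sum\lambda_ip_i$, where $\lambda_i>0$ and the $p_i\in\Sigma[1]$ span a cone of $\Sigma$. Take a maximal cone $\sigma\in\D$ containing $q$. Then
$$g(q)=\sum\lambda_ig_\sigma(p_i)\geq\sum\lambda_ig(p_i)=g'(q),$$
with equality only if all $p_i$ lie in $\sigma$. Thus both terms of the bound are non-negative. If both vanished, $q$ would be one of the generators of $\sigma$ and also a combination of the others, which is absurd.
\end{proof}

\begin{claim}\label{codim}
The divisor $Y$ contains no orbit of codimension two in $W$.
\end{claim}

\begin{proof}
Let $\sigma\in\Sigma$ be spanned by two vectors $p,p'\in\Sigma[1]$, and put $q=p+p'$. By Claim \ref{key}, the integer $d(q)=v(p)+v(p')+1-v(q)$ is positive, so $v(q)\leq v(p)+v(p')$. Choose $m\in A$ with $(q,m)=v(q)$. Then necessarily $(p,m)=v(p)$ and $(p',m)=v(p')$. Hence $x^{-m}f$ is regular on $U_\sigma$. It vanishes on $Y\cap U_\sigma$, while its restriction to $\orb(\sigma)$ is a Laurent polynomial with constant term $c_m\neq 0$.
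\end{proof}

\begin{claim}\label{terminal}
The variety $Y$ is normal and has terminal singularities, and $K_Y\sim_\bQ D_{h'}|_Y$.
\end{claim}

\begin{proof}
Take a non-singular common subdivision $\Gamma$ of $\D$ and $\Sigma$. The morphism $\varphi:T_N(\Gamma)\to W$ is an isomorphism over the union $W^\circ$ of the orbits of codimension at most one. By Lemma \ref{regular}, $X(\Gamma)\to Y$ is a resolution and $Y^\circ=Y\cap W^\circ$ is non-singular. By Claim \ref{codim}, $Y\setminus Y^\circ$ has codimension at least two in $Y$.

For normality it now suffices, by Serre's criterion, to see that $Y$ is Cohen--Macaulay. Let $\sigma\in\Sigma$ be spanned by $p_1,\dots,p_n\in\Sigma[1]$. Identify $x^m$ with $\prod y_i^{(p_i,m)}$, and grade $S=k[y_1,\dots,y_n]$ by the finite group $\bZ^n/M$, where $M$ is embedded by the $p_i$. Then $U_\sigma=\Spec S_0$. The polynomial $F=f\prod y_i^{-v(p_i)}$ is homogeneous and prime to every $y_i$. So the ideal $S_0\cap fk[M]$ of $Y$ equals $S_0\cap FS$, and $Y\cap U_\sigma=\Spec\,(S/FS)_0$. The hypersurface ring $S/FS$ is finite over $(S/FS)_0$ and contains it as a direct summand. Hence $(S/FS)_0$ is Cohen--Macaulay.

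The adjunction formula on $Y^\circ$ extends over codimension two and gives $K_Y=(K_W+Y)|_Y\sim_\bQ D_{h'}|_Y$. By \eqref{adjoint} and \ref{facts}(b),
$$K_{T_N(\Gamma)}+X(\Gamma)=\varphi^*(K_W+Y)+\sum_{q\in\Gamma[1]\setminus\Sigma[1]}d(q)D_q .$$
Restricting to $X(\Gamma)$, we obtain
\begin{equation}\label{discrepancy}
K_{X(\Gamma)}=\varphi^*K_Y+\sum_{q\in\Gamma[1]\setminus\Sigma[1]}d(q)\,D_q|_{X(\Gamma)} .
\end{equation}
The divisors $D_q$ in this sum cover exactly the complement of $\varphi^{-1}(W^\circ)$. So the components of the $D_q|_{X(\Gamma)}$ are exactly the exceptional prime divisors of $X(\Gamma)\to Y$. Their coefficients are positive by Claim \ref{key}.
\end{proof}

\section{\bf The minimal model theorem}

\begin{thm}[Ishii]\label{main}
Let $X$ be an irreducible $\D$-regular divisor on a proper toric variety $T_N(\D)$ of dimension $n$. Let $t_0$ and $\Sigma$ be as in \ref{construction}. Then $\kappa(X)\geq 0$ if and only if $t_0=0$, and the following hold.

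{\rm (i)} If $\kappa(X)\geq 0$, then the proper transform $X(\Sigma)$ of $X$ in the projective simplicial toric variety $T_N(\Sigma)$ is a projective minimal model of $X$ with abundance.

{\rm (ii)} If $\kappa(X)=-\infty$, then $X$ is birational to a projective variety $Y'$ with terminal singularities which has a fibration $Y'\to Z$ such that $\dim Z<\dim Y'$ and $-K_{Y'}$ is relatively ample. One can take for $Y'$ either $X(\Sigma)$ or $\bP^{n-1}$.
\end{thm}

\begin{proof}
Put $L_t=D_{h'+tg'}$ on $W$. By Claim \ref{terminal}, $Y=X(\Sigma)$ is a projective terminal model of $X$ with $K_Y\sim_\bQ L_0|_Y$. By \eqref{min}, $L_t$ is ample with polytope $\Box(t)$ for rational $t\in(t_0,t_1)$. Let $t$ decrease to $t_0$. We find that $h'+t_0g'$ is upper convex, and that its polytope is contained in $\bigcap_{t>t_0}\Box(t)=\Box(t_0)$. By \ref{facts}(c), $|rL_{t_0}|$ has no basepoint for sufficiently divisible $r$.

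\smallskip
{\it Case 1. $t_0=0$.}

Then $|rK_Y|$ has no basepoint, so $Y$ is a minimal model with abundance. By \eqref{discrepancy}, $\kappa(X)\geq 0$.

\smallskip
{\it Case 2. $t_0>0$.}

No point of $\Box(t_0)$ satisfies all the defining inequalities strictly, since such a point would lie in $\Box(t)$ for some $t<t_0$. In particular $\dim\Box(t_0)\leq n-1$. Let $\pi$ be the morphism on $W$ defined by $|rL_{t_0}|$. On $T$ it is given by monomials with exponents in $r\Box(t_0)$, so $\dim\pi(W)\leq\dim\Box(t_0)$. Let $\rho:Y\to Z$ be the fibration in the Stein factorization of $\pi|_Y$. For rational $t\in(t_0,t_1)$ we have
$$-(t-t_0)L_0=t_0L_t-tL_{t_0}.$$
Here $L_t$ is ample and $rL_{t_0}|_Y$ is a pull-back from $Z$. Hence $-K_Y$ is $\rho$-ample.

\smallskip
{\it Subcase $\dim Z<n-1$.}
Then $\rho$ is a fibration as in (ii). A non-zero pluricanonical form on $X(\Gamma)$ would give an effective divisor $E\sim sK_Y$ with $s>0$. Through a point outside $E$ there is a curve contracted by $\rho$, and its intersection number with $E$ would be both non-negative and negative. So $\kappa(X)=-\infty$.

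\smallskip
{\it Subcase $\dim Z=n-1$.}
Now $\dim\Box(t_0)=n-1$. Let $\pm p$ be the primitive normal vectors of its affine span. At a relative interior point of $\Box(t_0)$, a defining inequality can be an equality only if its vector is $p$ or $-p$. Both must occur, for otherwise a small move off the affine span would make all the inequalities strict. So $\pm p\in\D[1]$, and adding the two equalities gives
$$-v(-p)-v(p)=2+t_0\bigl(g(p)+g(-p)\bigr)<2 .$$
The left side is the difference between the largest and the smallest value of $p$ on $A$, so this difference is at most $1$.

Choose coordinates $x_1,\dots,x_n$ on $T$ such that $(p,m)$ is the exponent of $x_n$ in $x^m$. Up to a monomial factor, $f=f_0+x_nf_1$, where $f_0,f_1$ are Laurent polynomials in $x_1,\dots,x_{n-1}$. The map $\pi|_T$ depends only on $x_1,\dots,x_{n-1}$, and $\dim\pi(Y)=n-1$. Hence these functions are algebraically independent on $X$. It follows that $f_1\neq 0$ on $X$ and $x_n=-f_0/f_1$ there, so $k(X)=k(x_1,\dots,x_{n-1})$. Thus $\kappa(X)=-\infty$, and $\bP^{n-1}\to\Spec k$ is a fibration as in (ii).

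\smallskip
We have found $\kappa(X)\geq 0$ in Case 1 and $\kappa(X)=-\infty$ in Case 2, which proves all the assertions.
\end{proof}

\begin{cor}
Suppose that $k$ has characteristic zero. Then Theorem \ref{main} applies to each component of a general member of a linear system without basepoints on a proper toric variety.
\end{cor}

\begin{proof}
Bertini's theorem, applied to each of the finitely many orbits, shows that a general member is regular. Now use Lemma \ref{regular} and the remark following it.
\end{proof}

The proof is an algorithm. Once $\D$ and $g$ are chosen, one lists the vertices of $C$ and takes the dual fan of a single slice. The Kodaira dimension need not be known beforehand.

\section{\bf Examples}

Here $k$ has characteristic zero and $n=3$. Let $p_1,p_2,p_3$ be the standard basis of $N$ and $q=p_1+p_2+p_3$. Let $\D$ be the fan of the blow-up of $\bP^3$ at a fixed point, so that $\D[1]=\{p_1,p_2,p_3,q,-q\}$. For $0<\mu<\delta$, let $X$ be the proper transform of a general surface of degree $\delta$ with multiplicity $\mu$ at that point. Then $v(p_i)=0$, $v(q)=\mu$ and $v(-q)=-\delta$. The values $g(p_i)=g(-q)=-1$ and $g(q)=-2$ meet the requirements of \ref{setup}. The polytope $\Box(t)$ is given by
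$$m_i\geq 1-t,\qquad \mu+1-2t\leq m_1+m_2+m_3\leq \delta-1+t .$$
Hence $t_0=\max\{0,\ (4-\delta)/4,\ (\mu+2-\delta)/3\}$. For $t>t_0$, the vector $q$ defines a facet exactly when $t>2-\mu$.

\begin{exmp}
Let $\delta=4$ and $\mu\in\{1,2\}$. In both cases $t_0=0$, and $\Box(0)$ is the point $(1,1,1)$. For $\mu=1$ the fan $\Sigma$ is that of $\bP^3$, so the $(-1)$-curve of $X$ is contracted and $Y$ is a smooth quartic. For $\mu=2$ we get $\Sigma=\D$, so the $(-2)$-curve over the node is kept and $Y=X$.
\end{exmp}

\begin{exmp}
Let $\delta=3$. For $\mu=1$ we have $t_0=1/4$, and $\Box(t_0)$ is a point. Then $Y$ is a smooth cubic in $\bP^3$ and $Z$ is a point. For $\mu=2$ we have $t_0=1/3$, the polytope $\Box(t_0)$ is a triangle, and $\Sigma=\D$. The morphism $\pi$ is the projection from the node, which maps $Y$ birationally onto $\bP^2$. So the last subcase in the proof of Theorem \ref{main} does occur.
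\end{exmp}

\end{document}
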